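# On the Limits of Runtime Enforcement via Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A runtime enforcer must make every system satisfy a property while leaving correct systems unchanged. We determine which formulas of Hennessy–Milner logic with recursion (μHML) have such an enforcer in the model of Aceto, Cassar, Francalanza and Ingólfsdóttir. Actions may carry data, and monitors may suppress, insert and replace them. The enforceable formulas are exactly those expressible in a deterministic safety fragment, dHML, and suppression alone always suffices. Over infinitely many actions, dHML lies strictly between the normal-form fragment known to be enforceable and the safety fragment sHML. Adding a parallel operator to monitors yields exactly sHML. Deciding enforceability is EXPTIME-complete over finitely many actions and undecidable with data.

**Keywords:** Enforceability, Maximal Fragments, Monitor Synthesis, Data

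## 1 Introduction

In runtime enforcement, a monitor sits between a system and its environment and edits the actions that the system produces [12, 16]. When specifications are written in a logic, one needs to know which formulas can be turned into correct monitors. The remaining formulas have to be verified by other means.

Aceto, Cassar, Francalanza and Ingólfsdóttir [4] posed this question for the branching-time logic μHML. They proved that suppression monitors enforce a normal-form fragment, $\mathrm{sHML_{nf}}$, and extended this to the safety fragment sHML through a normalisation theorem. That theorem was later found to fail in the presence of data [1]. In the other direction, Cassar [8] showed that suppression monitors enforce nothing beyond sHML. With data, the power of suppression was therefore located between two different fragments. We know of no upper bound for monitors that also insert and replace actions, which [4] leaves for future work.

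We give the exact answer and show that, with data, neither earlier bound is tight.

- **Rigidity:** A non-empty property that is enforced by any transducer at all, even an infinite-state one, can only say that all traces belong to a prefix-closed language (Theorem 4).
- **Expressiveness:** A μHML formula is enforceable by a transducer of [4] if and only if it is equivalent to a formula of a fragment dHML. A deterministic suppression monitor then suffices (Theorem 12). With a parallel operator, the enforceable fragment becomes exactly sHML (Theorem 16).
- **Separation:** Over infinitely many actions, $\mathrm{sHML_{nf}}<\mathrm{dHML}<\mathrm{sHML}$ in expressive power, and unrestricted transducers enforce still more of μHML (Theorem 17).
- **Decidability:** Enforceability is EXPTIME-complete over finitely many actions. With equality tests on data it is undecidable, even for sHML formulas (Theorem 22).

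**Structure of the paper:** Sections 2 and 3 fix the logic and the enforcement model. Section 4 proves rigidity. Sections 5 and 6 characterise the enforceable fragments without and with the parallel operator. Section 7 separates the fragments and treats the decision problem. Section 8 examines weaker transparency requirements, and Section 9 concludes with related work. The longer syntactic proofs are in the appendix.

## 2 Preliminaries

**The Model:** Systems $p,q$ are states of arbitrary labelled transition systems (LTSs) over $\mathrm{Act}\cup\{\tau\}$. We let $\alpha$ range over $\mathrm{Act}$ and $\mu$ over $\mathrm{Act}\cup\{\tau\}$, and use CCS notation for prefixing and choice. We write $\overset{\alpha}{\Rightarrow}$ for $(\xrightarrow{\tau})^*\xrightarrow{\alpha}(\xrightarrow{\tau})^*$ and $\sim$ for strong bisimilarity. The set $\mathrm{tr}(p)\subseteq\mathrm{Act}^*$ contains the finite visible traces of $p$. An *explicit trace* also records the $\tau$-steps.

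Let $\asymp$ be bisimilarity with respect to the relations $\overset{\alpha}{\Rightarrow}$, $\alpha\in\mathrm{Act}$. It contains $\sim$ and preserves traces. A *property* is a class of systems closed under $\asymp$. A *safety language* is a non-empty prefix-closed set $L\subseteq\mathrm{Act}^*$. It defines the property
$$\mathrm{Safe}(L)=\{p\mid \mathrm{tr}(p)\subseteq L\},$$
from which $L$ is recovered as $\{t\mid t.\mathsf{nil}\in\mathrm{Safe}(L)\}$.

**The Logic:** The formulas of μHML are
$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\textstyle\bigwedge_{i\in I}\varphi_i\mid\bigvee_{i\in I}\varphi_i\mid[x,c]\varphi\mid\langle x,c\rangle\varphi\mid\max X.\varphi\mid\min X.\varphi\mid X,$$
with $I$ finite. A modality binds the variable $x$ to an action. Its condition $c$ may mention $x$ and the variables of enclosing modalities. Conditions are closed under Boolean connectives and include equalities; they may also use any other decidable predicates.

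A system $p$ satisfies $[x,c]\varphi$ if $q$ satisfies $\varphi[\alpha/x]$ whenever $p\overset{\alpha}{\Rightarrow}q$ and $c[\alpha/x]$ holds. The diamond is dual, the other constructs are standard, and $[\alpha]$ abbreviates $[x,x=\alpha]$. By bisimulation invariance, the denotation $[\![\varphi]\!]$ of a closed formula is a property.

Binding whole actions only simplifies the notation of [4]. A pattern of that paper becomes a condition on $x$, and its binders become components of $x$. Conversely, $x$ expands into the two patterns $(d)?(e)$ and $(d)!(e)$.

The fragment sHML uses only $\mathsf{tt}$, $\mathsf{ff}$, conjunctions, necessities, $\max$ and variables. In $\mathrm{sHML_{nf}}$, every conjunction is moreover a conjunction of necessities with pairwise exclusive conditions.

**Example 1.** Let $D$ be an infinite set of actions defined by a condition, and let $\#\notin D$ be an action. Think of $D$ as the messages that a server may send, and of $\#$ as a request to retransmit. Put
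$$\varphi_{\mathsf{last}}=\max X.[x,x\in D]\bigl(X\wedge[\#][y,y\neq x]\mathsf{ff}\bigr),$$
$$\varphi_{\mathsf{rep}}=\max X.[x,x\in D]\bigl(X\wedge[y,y=x]\mathsf{ff}\bigr).$$
Both formulas constrain an initial burst of messages. The first says that a retransmission must repeat the last message of the burst. The second says that no message of the burst is immediately repeated. ◀

**Runs:** Let $\chi\in\mathrm{sHML}$ be closed, with distinct bound variables. Its *positions* are a root $0$, for which we set $\psi_0=\chi$, and the occurrences $v$ of necessities $[x_v,c_v]\psi_v$. The *scope* $\mathrm{sc}(v)$ lists the necessities strictly enclosing $v$, outermost first. The list $\mathrm{sc}^+(v)$ is $\mathrm{sc}(v)$ followed by $v$, and $\mathrm{sc}^+(0)$ is empty.

Starting at $\psi_u$, we may enter conjunctions and fixpoints, and jump from a logical variable to its binder. The necessities reached in this way are the *heads* $H(u)$. The position $u$ is *refuted* if $\mathsf{ff}$ is reached. None of these moves enters a necessity, so
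$$v\in H(u)\quad\text{implies that }\mathrm{sc}(v)\text{ is an initial segment of }\mathrm{sc}^+(u).\tag{S}$$

A *state* $(u,\rho)$ consists of a position and an assignment of actions to the variables of $\mathrm{sc}^+(u)$. Suppose that $u$ is not refuted and $v\in H(u)$. Let $\rho'$ restrict $\rho$ to $\mathrm{sc}(v)$ and map $x_v$ to $\alpha$. If $\rho'$ satisfies $c_v$, then $v$ is *enabled* on $\alpha$, and $(v,\rho')$ is an *$\alpha$-successor* of $(u,\rho)$. We also view a state and its heads as closed formulas, by substituting the enclosing fixpoints and the values in $\rho$.

A *run* is a sequence of such steps from the root. A word *violates* $\chi$ if some prefix of it has a run ending at a refuted position. Let $L(\chi)$ be the set of non-violating words. The violating-trace semantics of [4, Section 6] then reads as follows.

**Lemma 2** ([4]). *A system $p$ satisfies a closed $\chi\in\mathrm{sHML}$ iff $\mathrm{tr}(p)\subseteq L(\chi)$.* ◀

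## 3 The Operational Model

An *abstract transducer* is a state of any LTS with labels $\gamma\triangleright\mu$, where $\gamma\in\mathrm{Act}\cup\{\bullet\}$. A transition with such a label is a *$\gamma$-move*. The transducers of [4] are the closed terms of the language Trn:
$$m,n::=\mathsf{id}\mid\{x,c,e\}.m\mid\{\bullet,c,e\}.m\mid\textstyle\sum_{i\in I}m_i\mid\mathsf{rec}\,X.m\mid X.$$
Here $I$ is finite, and $e$ is either $\tau$ or an expression denoting an action. Their moves are as follows.

- The term $\mathsf{id}$ has a loop labelled $\alpha\triangleright\alpha$ for each $\alpha$.
- If $c[\alpha/x]$ holds, then $\{x,c,e\}.m$ moves to $m[\alpha/x]$ with label $\alpha\triangleright e[\alpha/x]$.
- If $c$ holds, then $\{\bullet,c,e\}.m$ moves to $m$ with label $\bullet\triangleright e$.
- A sum has the moves of its summands, and a recursive term has those of its unfolding.

The monitored system $m[p]$ is given by the rules of [4]:
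$$\frac{p\xrightarrow{\alpha}p'\quad m\xrightarrow{\alpha\triangleright\mu}n}{m[p]\xrightarrow{\mu}n[p']}\ \text{iTrn}\qquad\frac{p\xrightarrow{\tau}p'}{m[p]\xrightarrow{\tau}m[p']}\ \text{iAsy}\qquad\frac{m\xrightarrow{\bullet\triangleright\mu}n}{m[p]\xrightarrow{\mu}n[p]}\ \text{iIns}$$
$$\frac{p\xrightarrow{\alpha}p'\quad m\text{ has no }\alpha\text{-move and no }{\bullet}\text{-move}}{m[p]\xrightarrow{\alpha}\mathsf{id}[p']}\ \text{iTer}$$

We say that $n$ *inserts* if it has a $\bullet$-move. It *edits* $\alpha$ if it has a move $\alpha\triangleright\mu$ with $\mu\ne\alpha$. It *passes* $\alpha$, written $n\rightsquigarrow_\alpha n'$, if either $n\xrightarrow{\alpha\triangleright\alpha}n'$, or $n$ has no $\alpha$-move, does not insert, and $n'=\mathsf{id}$. We extend $\rightsquigarrow$ to words. If $n\rightsquigarrow_\alpha n'$ and $p\xrightarrow{\alpha}p'$, then $n[p]\xrightarrow{\alpha}n'[p']$.

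A *suppression monitor* uses only the prefixes $\{x,c,x\}$ and $\{x,c,\tau\}$. It is *deterministic* if each reachable state has at most one $\alpha$-move for each $\alpha$.

**Definition 3** (Enforcement [4]). A transducer $m$ *enforces* a property $P$ if it is

1. *sound*: if $P\neq\varnothing$, then $m[p]\in P$ for every $p$; and
2. *transparent*: $m[p]\sim p$ for every $p\in P$.

It enforces a formula $\varphi$ if it enforces $[\![\varphi]\!]$. ◀

Every transducer enforces the empty property, so the proofs below concentrate on non-empty ones.

## 4 Enforceability

Transparency compares two behaviours as a whole. It does not require each action to be copied, and so it seems to leave room for a monitor to insert or permute actions that the system could perform anyway. We show that there is no such room.

Call $m$ *inert* on a safety language $L$ if, whenever $t\in L$ and $m\rightsquigarrow_t n$, the transducer $n$ does not insert and edits no $\alpha$ with $t\alpha\in L$.

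**Theorem 4** (Rigidity). *Let $P$ be a non-empty property and let $L=\bigcup_{p\in P}\mathrm{tr}(p)$. An abstract transducer $m$ enforces $P$ iff*

1. *$P=\mathrm{Safe}(L)$,*
2. *$m$ is inert on $L$, and*
3. *$\mathrm{tr}(m[p])\subseteq L$ for every $p$.*

*Proof.* We use Propositions 5 and 6 below. If the three conditions hold, then (1) and (3) give soundness, while (1), (2) and Proposition 6 give transparency.

Conversely, let $m$ enforce $P$. Soundness gives (3), and Proposition 5 gives (2). By definition, $P\subseteq\mathrm{Safe}(L)$. If $p\in\mathrm{Safe}(L)$, then $p\sim m[p]$ by Proposition 6 and $m[p]\in P$ by soundness. Hence $p\in P$. ◀

**Proposition 5** (Probing). *Let $P$ and $L$ be as in Theorem 4. Suppose that, for every $p\in P$, each explicit trace of $m[p]$ is an explicit trace of $p$. Then $m$ is inert on $L$.*

*Proof.* For each $s\in L$ we construct a member of $P$ whose only $\tau$-transition comes directly after $s$.

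The *saturation* $\hat p$ of a system $p$ has no $\tau$-transitions, and has $\hat p\xrightarrow{\alpha}\hat q$ iff $p\overset{\alpha}{\Rightarrow}q$. Clearly $\hat p\asymp p$. Write $s=\alpha_1\cdots\alpha_r$ and choose $p_0\overset{\alpha_1}{\Rightarrow}\cdots\overset{\alpha_r}{\Rightarrow}p_r$ with $p_0\in P$. Define new states
$$q_r=\tau.\hat p_r,\qquad q_i=\hat p_i+\alpha_{i+1}.q_{i+1}\quad(0\le i<r).$$
Since $\hat p_i\xrightarrow{\alpha_{i+1}}\hat p_{i+1}$, the pairs $(q_i,\hat p_i)$ together with the identity form a bisimulation for the relations $\overset{\alpha}{\Rightarrow}$. Hence $q_0\in P$. The only reachable $\tau$-transition leaves $q_r$, and the only path to $q_r$ is labelled $s$. By hypothesis, therefore,
$$\text{if }w\tau\text{ is an explicit trace of }m[q_0],\text{ then }w=s.\tag{$*$}$$

Now let $t\in L$ and $m\rightsquigarrow_t n$.

- If $n\xrightarrow{\bullet\triangleright\mu}n'$, take $s=t$. Then $m[q_0]\xrightarrow{t}n[q_r]\xrightarrow{\mu}n'[q_r]\xrightarrow{\tau}n'[\hat p_r]$, which contradicts $(*)$.
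- If $t\alpha\in L$ and $n\xrightarrow{\alpha\triangleright\mu}n'$, take $s=t\alpha$. Then $m[q_0]\xrightarrow{t}n[q_{r-1}]\xrightarrow{\mu}n'[q_r]\xrightarrow{\tau}n'[\hat p_r]$, and $(*)$ gives $\mu=\alpha$. ◀

**Proposition 6** (Inertness). *If $m$ is inert on $L$ and $\mathrm{tr}(p)\subseteq L$, then $m[p]\sim p$.*

*Proof.* Relate $n[q]$ to $q$ whenever $m\rightsquigarrow_t n$ and $t\cdot\mathrm{tr}(q)\subseteq L$ for some $t$. For such a pair, $t\in L$, so iIns does not apply. Steps by iAsy correspond exactly to $\tau$-steps of $q$ and preserve the relation.

If $q\xrightarrow{\alpha}q'$, then $t\alpha\in L$, so $n$ does not edit $\alpha$. This transition therefore induces at least one step by iTrn or iTer. Every such step has the form $n[q]\xrightarrow{\alpha}n'[q']$ with $n\rightsquigarrow_\alpha n'$, and $t\alpha$ witnesses that $n'[q']$ is related to $q'$. The relation is thus a strong bisimulation. ◀

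**Corollary 7.** *Suppose that $m$ enforces $\mathrm{Safe}(L)$, that $t\in L$ and that $m\rightsquigarrow_t n$. Then $n$ does not insert, and*
$$t\alpha\in L\iff n\text{ does not edit }\alpha\iff n\text{ passes }\alpha.$$
*Moreover, if $n\rightsquigarrow_\alpha\mathsf{id}$, then $t\alpha\,\mathrm{Act}^*\subseteq L$.*

*Proof.* Inertness excludes insertions and gives both implications from left to right. Any word $s$ passed by $m$ is a trace of $m[s.\mathsf{nil}]$ and hence lies in $L$. This gives the remaining claims. ◀

For the converse direction, call $m$ a *filter* for $L$ if the following holds of every $n$ reached from $m$ by passes and moves $\alpha\triangleright\tau$, where $t$ is the word of actions passed on the way:

- $n$ does not insert;
- if $t\alpha\in L$, then $n$ does not edit $\alpha$;
- if $t\alpha\notin L$, then $n$ has an $\alpha$-move, and all its $\alpha$-moves are labelled $\alpha\triangleright\tau$.

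A filter satisfies (2) and (3) of Theorem 4, so it enforces $\mathrm{Safe}(L)$. Every safety language has an abstract filter whose states are the words of $L$.

**Corollary 8.** *A non-empty property is enforced by some abstract transducer iff it equals $\mathrm{Safe}(L)$ for a safety language $L$.* ◀

## 5 Synthesising Deterministic Enforcers

It remains to determine which safety languages the terms of Trn can handle. The normal form of [4] does not allow a logical variable as a conjunct. Such conjuncts matter, because they let a formula discard old data while it binds new data. We allow them, and impose disjointness on the heads instead.

**Definition 9** (dHML). A closed sHML formula belongs to dHML if, for every unrefuted position $u$, the conditions $c_v[x/x_v]$ with $v\in H(u)$ are pairwise exclusive under all valuations. Here $x$ is a fresh variable. ◀

A dHML formula has at most one run on each word. In an $\mathrm{sHML_{nf}}$ formula, the heads of a position are the conjuncts of a single conjunction, so $\mathrm{sHML_{nf}}\subseteq\mathrm{dHML}$.

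**Definition 10** (Synthesis). Let $\delta\in\mathrm{dHML}$ be satisfiable. For an unrefuted position $u$, let $b_u$ be the disjunction of $c_v[x/x_v]$ over the refuted $v\in H(u)$. With $Y$ fresh and $\mathbf 0$ the empty sum, put
$$M(u)=\mathsf{rec}\,Y.\bigl(N(\psi_u)+\{x,b_u,\tau\}.Y\bigr),$$
where
$$N(\mathsf{tt})=N(\mathsf{ff})=\mathbf 0,\quad N(X)=X,\quad N(\max X.\psi)=\mathsf{rec}\,X.N(\psi),\quad N\bigl(\textstyle\bigwedge_i\psi_i\bigr)=\sum_iN(\psi_i),$$
$$N([x_v,c_v]\psi_v)=\begin{cases}\mathbf 0&\text{if }v\text{ is refuted},\\ \{x_v,c_v,x_v\}.M(v)&\text{otherwise.}\end{cases}$$
The synthesised monitor is $M(0)$. It is closed by (S). ◀

**Example 11.** The formula $\varphi_{\mathsf{last}}$ belongs to dHML because $\#\notin D$. After deleting vacuous parts, its monitor is
$$\mathsf{rec}\,X.\{x,x\in D,x\}.\bigl(X+\{z,z=\#,z\}.\mathsf{rec}\,Y.\{y,y\neq x,\tau\}.Y\bigr).$$
The formula $\varphi_{\mathsf{rep}}$ does not belong to dHML, since a repeated message enables two heads. ◀

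**Theorem 12** (Exact Enforceability). *For every closed $\varphi\in\mu\mathrm{HML}$, the following are equivalent:*

1. *some transducer in Trn enforces $\varphi$;*
2. *some deterministic suppression monitor in Trn enforces $\varphi$;*
3. *$\varphi$ is equivalent to a dHML formula.*

*Proof.* All three hold if $\varphi$ is unsatisfiable. Otherwise, (3) implies (2) by Proposition 13, (2) trivially implies (1), and (1) implies (3) by Proposition 14. ◀

**Proposition 13** (Synthesis Correctness). *For a satisfiable $\delta\in\mathrm{dHML}$, the term $M(0)$ is a deterministic suppression monitor that enforces $\delta$.*

*Proof.* For an unrefuted state $(u,\rho)$, let $M(u,\rho)$ be the corresponding closed instance of $M(u)$. The map $N$ preserves the structure of conjunctions, fixpoints and variables. Hence the prefixes available at $M(u,\rho)$ are $\{x_v,c_v,x_v\}.M(v)$ for the unrefuted $v\in H(u)$, and the suppression prefix with condition $b_u$. No other suppression prefix is available: a jump to a binder $\mathsf{rec}\,X$ lands inside some $N(\psi_w)$ and so misses the second summand of $M(w)$.

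At most one head is enabled on an action $\alpha$, which leaves three cases.

- The successor $(v,\rho')$ is unrefuted. The only $\alpha$-move passes $\alpha$ and leads to $M(v,\rho')$.
- The successor is refuted. The only $\alpha$-move suppresses $\alpha$ and returns to $M(u,\rho)$.
- There is no successor. The monitor passes $\alpha$ and becomes $\mathsf{id}$, and no continuation violates $\delta$.

Thus $M(0)$ is a deterministic filter for $L(\delta)$. By Lemma 2 it enforces $\delta$. ◀

**Proposition 14** (Maximality). *Every non-empty property enforced by some $m\in\mathrm{Trn}$ is defined by a dHML formula.*

By Corollary 7, all nondeterministic branches of $m$ make the same decisions, so it is enough to follow one of them. Appendix A.1 shows how to select a branch within the scoping rules of the logic.

## 6 Synthesising Parallel Enforcers

A conjunction with overlapping heads requires several checks to proceed together. We provide for this with an enforcement version of the parallel conjunction used for detection monitors in [2, 1].

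**Definition 15.** The language $\mathrm{Trn}^\otimes$ adds terms $m\otimes n$ to Trn. Their moves are given by
$$\frac{m\xrightarrow{\gamma\triangleright\mu}m'\qquad\gamma\neq\mu}{m\otimes n\xrightarrow{\gamma\triangleright\mu}m'\otimes n}\qquad\qquad\frac{m\rightsquigarrow_\alpha m'\qquad n\rightsquigarrow_\alpha n'}{m\otimes n\xrightarrow{\alpha\triangleright\alpha}m'\otimes n'}$$
and the mirror image of the first rule. Recursion in $\mathrm{Trn}^\otimes$ must be *guarded*: a prefix separates each variable from its binder. ◀

Guardedness makes the moves well defined, by induction on the number of operators that lie under no prefix.

Every sHML formula has a guarded equivalent in sHML, as is standard and also used in [4]. For a guarded formula, define
$$K(\mathsf{tt})=K(\mathsf{ff})=\mathsf{id},\quad K(X)=X,\quad K(\max X.\psi)=\mathsf{rec}\,X.K(\psi),\quad K\bigl(\textstyle\bigwedge_i\psi_i\bigr)=\bigotimes_iK(\psi_i),$$
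$$K([x_v,c_v]\psi_v)=\begin{cases}\mathsf{rec}\,Y.\{x_v,c_v,\tau\}.Y&\text{if }v\text{ is refuted},\\ \{x_v,c_v,x_v\}.K(\psi_v)&\text{otherwise,}\end{cases}$$
where the empty product is $\mathsf{id}$. The result is a suppression monitor of size linear in the formula.

**Theorem 16** (Parallel Enforceability). *A closed μHML formula is enforced by some transducer in $\mathrm{Trn}^\otimes$ iff it is equivalent to an sHML formula. Every closed guarded $\chi\in\mathrm{sHML}$ is enforced by $K(\chi)$.*

The proof is in Appendix A.2.

## 7 Separating and Deciding the Fragments

Let ENF be the set of μHML formulas enforced by some abstract transducer.

**Theorem 17** (Hierarchy). *If* Act *is infinite, then in expressive power*
$$\mathrm{sHML_{nf}}<\mathrm{dHML}<\mathrm{sHML}<\mathrm{ENF},$$
*whatever additional predicates the conditions may use. If* Act *is finite, the four are equally expressive.*

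*Proof.* The first two inclusions are syntactic. The third follows from Lemma 2 and Corollary 8. For infinite Act, fix an action $\#$, take $D=\mathrm{Act}\setminus\{\#\}$, and apply Propositions 19–21.

For finite Act, a satisfiable formula in ENF defines $\mathrm{Safe}(L)$ with $L$ regular, by Lemma 25 in the appendix. Unravel a deterministic automaton for $L$ into a formula, with one necessity for each action and $\mathsf{ff}$ for rejecting states. The result is in $\mathrm{sHML_{nf}}$. ◀

The three separations have a common cause. By (S), a run stores its data on a stack of bounded height, so it must sometimes discard the value that it has just read.

**Lemma 18** (Forgetting). *Let $\chi\in\mathrm{sHML}$ be closed, with at most $k\geq1$ necessities, and let $B\subseteq\mathrm{Act}$ be finite. There are distinct $d_1,d_2,\ldots\in D\setminus B$ with the following property.*

*Consider a run on a word consisting of $d_1,\ldots,d_r$ in this order, interleaved with letters of $B$. Say that the run forgets $i<r$ if the state reached on reading $d_{i+1}$ does not store $d_i$. Then:*

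1. *among any $k$ consecutive indices below $r$, one is forgotten;*
2. *if $J$ is a set of forgotten indices, no two consecutive, then replacing $d_{i+1}$ by $d_i$ for each $i\in J$ gives a word with a run through the same positions.*

*Proof.* Enumerate a countably infinite subset of $D\setminus B$. Colour each increasing $k$-tuple by the truth values of all conditions of $\chi$, under all ways of assigning their variables to coordinates of the tuple or to members of $B$. There are finitely many colours, so Ramsey's theorem gives an infinite homogeneous sequence $d_1,d_2,\ldots$.

(1) Each step keeps an initial segment of the stored list and appends the new action. If $i$ is not forgotten, the list stored after $d_{i+1}$ therefore properly extends the list stored after $d_i$. These lists have between $1$ and $k$ entries, so this cannot happen $k$ times in succession.

(2) A discarded $d_i$ never returns. Hence, for $i\in J$, no state of the run stores both $d_i$ and $d_{i+1}$. After the replacement, the entries outside $B$ in each stored list still have strictly increasing indices. By homogeneity, every condition used in the run remains true. ◀

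**Proposition 19.** *The dHML formula $\varphi_{\mathsf{last}}$ has no equivalent in $\mathrm{sHML_{nf}}$.*

*Proof.* Suppose that $\chi$ is one, and apply Lemma 18 with $B=\{\#\}$. The word $d_1\cdots d_{k+1}$ is non-violating and has a violating extension, so it has a run. This run is unique and forgets some $i$. Let $u$ be its position after $d_i$. The head that reads $d_{i+1}$ does not have $u$ in its scope. All heads of $u$ belong to one conjunction, so none of them does.

The run on $d_1\cdots d_i\,\#\,d_{i+1}$ therefore forgets $i$ too. It ends at a refuted position, because this word is violating and no proper prefix is. By Lemma 18(2), the word $d_1\cdots d_i\,\#\,d_i$ violates $\chi$. It does not violate $\varphi_{\mathsf{last}}$, a contradiction. ◀

We write $w^{-1}L$ for the residual $\{s\mid ws\in L\}$.

**Proposition 20.** *There are no $\delta\in\mathrm{dHML}$ and word $w$ with $w^{-1}L(\delta)=L(\varphi_{\mathsf{rep}})$. In particular, no transducer in Trn enforces the sHML formula $\varphi_{\mathsf{rep}}$.*

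*Proof.* Suppose otherwise, and apply Lemma 18 to $\delta$ with $B$ the set of letters of $w$. The word $wd_1\cdots d_{k+1}$ is non-violating and has a violating extension. It thus has a run through unrefuted positions, which forgets some $i$.

By Lemma 18(2), the word $wd_1\cdots d_id_i$ also has a run through unrefuted positions. Runs of $\delta$ are unique, so this word is in $L(\delta)$. But $d_1\cdots d_id_i$ violates $\varphi_{\mathsf{rep}}$, a contradiction. The last claim follows from Theorem 12, taking $w$ empty. ◀

**Proposition 21.** *Some formula in ENF has no equivalent in sHML.*

*Proof.* For $h=h_1\cdots h_r\in D^*$, let $O(h)$ mean that $h_j\neq h_{j+1}$ for all odd $j<r$. Let $E(h)$ mean the same for all even $j<r$. Define
$$\begin{aligned}
\mathsf{skip}(\psi)&=\max Y.\bigl([\#]\psi\wedge[z,z\in D]Y\bigr),\\
\mathsf{if}_O(\psi,\psi')&=\max X.\Bigl([\#]\psi\wedge[x,x\in D]\bigl([\#]\psi\wedge[y,y\in D\wedge y\neq x]X\wedge[y,y=x]\mathsf{skip}(\psi')\bigr)\Bigr),\\
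\mathsf{if}_E(\psi,\psi')&=[\#]\psi\wedge[z,z\in D]\,\mathsf{if}_O(\psi,\psi').
\end{aligned}$$
For $C\in\{O,E\}$, the formula $\mathsf{if}_C(\psi,\psi')$ constrains each state reached along a trace $h\#$ with $h\in D^*$. That state must satisfy $\psi$ if $C(h)$ holds, and $\psi'$ otherwise.

Put $\mathsf{all}_C=\mathsf{if}_C(\mathsf{tt},\mathsf{ff})$ and $\mathsf{none}_C=\mathsf{if}_C(\mathsf{ff},\mathsf{tt})$. These say that all, respectively none, of the traces $w\#$ with $w\in D^*$ satisfy $C(w)$. Consider
$$\varphi=\mathsf{if}_O(\mathsf{all}_E,\mathsf{all}_O)\wedge\mathsf{if}_E(\mathsf{none}_O\vee\mathsf{none}_E,\ \mathsf{tt}).$$

A state satisfying both $\mathsf{all}_E$ and $\mathsf{none}_E$ has no trace $w\#$ at all. Under $\mathsf{all}_E$, the disjunction is therefore equivalent to $\mathsf{none}_O$. Likewise, under $\mathsf{all}_O$ it is equivalent to $\mathsf{none}_E$. Hence a system satisfies $\varphi$ iff it has no *bad* trace, meaning a trace $h\#w\#$ with $h,w\in D^*$ and
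$$\bigl(O(h)\wedge\neg E(w)\bigr)\vee\bigl(\neg O(h)\wedge\neg O(w)\bigr)\vee\bigl(E(h)\wedge O(w)\wedge E(w)\bigr).$$
By Corollary 8, $\varphi\in\mathrm{ENF}$.

Suppose that $\chi\in\mathrm{sHML}$ is equivalent to $\varphi$. Apply Lemma 18 with $B=\{\#\}$, and put $h=d_1\cdots d_{k+1}$ and $w=d_{k+2}\cdots d_{2k+2}$. The word $h\#w\#$ is bad and no proper prefix is, so some run on it ends at a refuted position.

This run forgets an index in $\{1,\ldots,k\}$ and an index in $\{k+2,\ldots,2k+1\}$. Each of the two corresponding replacements falsifies exactly one of $O$ and $E$ in its block. By Lemma 18(2), making either or both must leave the word bad. However:

- If the replacement in $h$ falsifies $E$, make only that one. Then $O(h)$, $\neg E(h)$ and $E(w)$ hold.
- If the replacement in $w$ falsifies $O$, make only that one. Then $O(h)$, $\neg O(w)$ and $E(w)$ hold.
- Otherwise make both. Then $\neg O(h)$, $O(w)$ and $\neg E(w)$ hold.

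In each case the resulting word is not bad, a contradiction. ◀

We turn to recognising the enforceable formulas.

**Theorem 22** (Deciding Enforceability). *Consider the problem of deciding whether some transducer in Trn enforces a given formula.*

1. *It is EXPTIME-complete for μHML formulas with modalities $[\alpha]$ and $\langle\alpha\rangle$ over a finite set* Act *given in the input.*
2. *It is undecidable when ports and payloads range over infinite sets, even for sHML formulas whose conditions are Boolean combinations of equalities.*

The proof is in Appendix A.3.

## 8 Alternative Transparency Requirements

Proposition 5 assumes only inclusion of explicit traces, whereas Proposition 6 delivers strong bisimilarity. All our results therefore remain true if $m[p]\sim p$ in Definition 3 is replaced by any requirement between these two. Examples are strong simulation and strong trace equivalence. For sound transducers, all such requirements coincide.

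The results do not extend to weak bisimilarity $\approx$, even for suppression monitors.

**Example 23.** Fix an action $a$, and write $\{a\}$ for $\{x,x=a,x\}$. Let
$$\mathsf{dead}=[x,\mathsf{true}]\mathsf{ff},\qquad\theta=[a]\mathsf{ff}\vee\langle a\rangle\mathsf{dead},\qquad\varphi=[a]\theta,$$
$$b=\mathsf{rec}\,Y.\{x,\mathsf{true},\tau\}.Y,\qquad n=\{a\}.\mathsf{id}+\{a\}.b,\qquad m=\{a\}.n.$$
Every weak $a$-derivative of $m[p]$ has the form $n[q]$. If it can weakly perform $a$, it can do so and reach a dead system $b[q']$. Hence $m$ is sound for $\varphi$.

To see that $m[p]\approx p$ for $p\in[\![\varphi]\!]$, relate

- $m[p]$ to $p$, for $p\in[\![\varphi]\!]$;
- $n[q]$ to $q$, when $q$ and all its $\tau$-descendants satisfy $\theta$;
- $\mathsf{id}[q]$ to $q$; and
- any two dead systems.

In the first three kinds of pair, every move is copied directly except $n[q]\xrightarrow{a}b[q']$. For that move, $\theta$ supplies a dead weak $a$-derivative of $q$. So the relation is a weak bisimulation.

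The systems $a.(a.a.\mathsf{nil}+a.\mathsf{nil})$ and $a.a.a.\mathsf{nil}$ have the same traces, but only the first satisfies $\varphi$. Thus $[\![\varphi]\!]$ is not of the form $\mathrm{Safe}(L)$. ◀

## 9 Conclusion

Under the definitions of [4], the enforceable fragment of μHML is dHML. Insertion, replacement and nondeterminism do not enlarge it. What does enlarge it is the ability to store more data: parallel monitors reach exactly sHML, and abstract transducers go further.

**Related Work.** The model, the correctness criteria and the idea of suppressing an action while staying in the same state come from [4]. They are developed further in [5]. Definition 10 extends that synthesis to a larger fragment.

Maximality of sHML was proved for detection monitors by Francalanza et al. [11] and for suppression monitors by Cassar [8]. Our translation of monitors into formulas follows their approach. The probing argument makes it applicable to all transducers, and pruning sharpens the bound to dHML. Determinisation by pruning is a familiar idea in automata theory [6].

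The failure of the normalisation theorem of [4] was discovered by Aceto et al. [1] in their study of linear-time monitorability with data. That failure does not by itself settle enforceability, since Trn enforces more than $\mathrm{sHML_{nf}}$.

In linear time, Schneider [16] related enforcement to safety. Ligatti et al. [12] showed that edit automata enforce only safety properties when they are required to copy correct executions step by step. Theorem 4 derives this step-by-step behaviour from a condition on whole systems. Ray [15] studies linear-time enforcement by deterministic register automata.

The procedure of [3] for computing strongest monitorable consequences gives another way to test sHML-definability over finitely many actions. Our undecidability proof adapts the error-detection technique of Neven et al. [14]. Related determinisability problems for register automata are studied in [9].

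**Future Work.** We have not characterised enforceability under weak bisimilarity, which Example 23 shows to be different. We also do not know a syntactic description of ENF over infinitely many actions.

## A Proving the Characterisations

### A.1 Proving Maximality

Fix a linear order $<$ on the necessities of a formula in which shorter scopes come first. A run is *least* if it always takes the least enabled head. With this order, giving priority to earlier heads never requires data outside the scope of the chosen head.

**Lemma 24** (Pruning). *For every closed $\chi\in\mathrm{sHML}$ there is $\delta\in\mathrm{dHML}$ with the following property. A word violates $\delta$ iff some prefix of it has a least run of $\chi$ ending at a refuted position.*

*Proof.* For $v\in H(u)$, let $S(u,v)=\{w\in H(u)\mid w<v\}$. By (S), the scope of each $w\in S(u,v)$ is an initial segment of $\mathrm{sc}(v)$. For $S=S(u,v)$, the condition
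$$c_{v,S}=c_v\wedge\bigwedge_{w\in S}\neg c_w[x_v/x_w]$$
therefore uses only the variables of $\mathrm{sc}^+(v)$.

Introduce a logical variable $X_{v,S}$ for each such pair. For a set $\Gamma$ of pairs, define
$$F(u,\Gamma)=\begin{cases}\mathsf{ff}&\text{if }u\text{ is refuted},\\ \bigwedge_{v\in H(u)}G(v,S(u,v),\Gamma)&\text{otherwise},\end{cases}$$
$$G(v,S,\Gamma)=\begin{cases}X_{v,S}&\text{if }(v,S)\in\Gamma,\\ \max X_{v,S}.[x_v,c_{v,S}]F(v,\Gamma')&\text{otherwise},\end{cases}$$
where
$$\Gamma'=\{(v,S)\}\cup\{(w,S')\in\Gamma : |\mathrm{sc}(w)|\le|\mathrm{sc}(v)|\}.$$
Each name refers to its innermost binder. Let $\delta$ be $F(0,\varnothing)$ with its bound variables renamed apart.

*Termination.* Count the pairs $(w,S')\in\Gamma$ with $|\mathrm{sc}(w)|=0,1,2,\ldots$. Passing from $\Gamma$ to $\Gamma'$ increases this vector of counts lexicographically, and there are finitely many such vectors.

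*Scoping.* At every call $F(u,\Gamma)$, the variables of $\mathrm{sc}^+(u)$ are bound, and each $(w,S')\in\Gamma$ satisfies the following:

- $\mathrm{sc}(w)$ is an initial segment of $\mathrm{sc}^+(u)$;
- $X_{w,S'}$ is bound;
- no variable of $\mathrm{sc}(w)$ is rebound between the binder of $X_{w,S'}$ and the call.

This holds initially. On passing to $F(v,\Gamma')$, the only data variable that is bound anew is $x_v$. For every $(w,S')\in\Gamma'$, the list $\mathrm{sc}(w)$ is an initial segment of $\mathrm{sc}(v)$ and so does not contain $v$. The invariant is thus preserved. In particular, $\delta$ is closed.

*Behaviour.* An occurrence of $F(u,\Gamma)$ is refuted iff $u$ is. If it is not refuted, it has one head for each $v\in H(u)$, either written in place or reached through $X_{v,S(u,v)}$. That head has the form $[x_v,c_{v,S(u,v)}]F(v,\Gamma'')$. By the invariant, its variables from $\mathrm{sc}(v)$ refer to the same binders as they do at the call.

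The conditions of these heads are therefore pairwise exclusive, so $\delta\in\mathrm{dHML}$. The condition for $v$ holds exactly when $v$ is the least enabled head of $u$. Taking that head keeps the values of $\mathrm{sc}(v)$ and binds $x_v$ to the action read. By induction on the word, the run of $\delta$ follows the least run of $\chi$ step by step. ◀

**Proof of Proposition 14.** By Theorem 4, the property is $\mathrm{Safe}(L)$ for a safety language $L$. Translate transducers into sHML as follows, reading $\tau=x$ as false:
$$\Phi(\mathsf{id})=\Phi(\{\bullet,c,e\}.n)=\mathsf{tt},\qquad\Phi(X)=X,$$
$$\Phi(\mathsf{rec}\,X.n)=\max X.\Phi(n),\qquad\Phi\bigl(\textstyle\sum_in_i\bigr)=\bigwedge_i\Phi(n_i),$$
$$\Phi(\{x,c,e\}.n)=[x,c\wedge e=x]\Phi(n)\wedge[x,c\wedge e\neq x]\mathsf{ff}.$$

The translation commutes with substitution. The moves of a closed $n$ come from the prefixes and copies of $\mathsf{id}$ reached through sums and unfoldings. Consequently:

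- $\Phi(n)$ is not refuted;
- $\mathsf{ff}$ is an $\alpha$-successor of $\Phi(n)$ iff $n$ edits $\alpha$;
- every other $\alpha$-successor is $\Phi(n')$ for some $n'$ with $n\rightsquigarrow_\alpha n'$;
- if there is no $\alpha$-successor and $n$ does not insert, then $n\rightsquigarrow_\alpha\mathsf{id}$.

Apply Lemma 24 to $\Phi(m)$ to obtain $\delta$, and follow the least run of $\Phi(m)$ along a word $s$. Suppose that it has read $t\in L$ and reached $\Phi(n)$ with $m\rightsquigarrow_t n$, as is the case initially. Let $\alpha$ be the next letter. Corollary 7 gives three cases.

- If $t\alpha\notin L$, then $n$ edits $\alpha$ and does not pass it. The only successor is $\mathsf{ff}$, so $s$ lies in neither $L$ nor $L(\delta)$.
- If $t\alpha\in L$ and there is no successor, then $n\rightsquigarrow_\alpha\mathsf{id}$. So $s$ lies in both languages.
- Otherwise the run moves to some $\Phi(n')$ with $m\rightsquigarrow_{t\alpha}n'$, and the argument continues.

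If all of $s$ is read through the third case, then $s$ lies in both languages. Hence $L(\delta)=L$, and Lemma 2 gives $[\![\delta]\!]=\mathrm{Safe}(L)$. ◀

### A.2 Proving Parallel Enforceability

**Proof of Theorem 16.** *Synthesis.* Let $\chi\in\mathrm{sHML}$ be closed, guarded and satisfiable. We show that $K(\chi)$ is a filter for $L(\chi)$. Call a prefix of a term *active* if it is reached through products and unfoldings. We maintain the following invariant: if $t$ is the word passed so far, then $t\in L(\chi)$, and the active prefixes are the translations of the heads of all states reached by runs on $t$.

Under this invariant, $t\alpha\notin L(\chi)$ iff one of these heads is refuted and enabled on $\alpha$. This holds iff some active prefix suppresses $\alpha$.

If one does, the first rule for $\otimes$ lifts its move to the whole term. That prefix returns to itself and the others stay unchanged. The term contains no sums, so the second rule shows that it cannot pass $\alpha$.

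If none does, the term does not edit $\alpha$. On passing $\alpha$, each enabled prefix becomes its continuation and every other active prefix becomes $\mathsf{id}$. The invariant is preserved in both cases, so $K(\chi)$ is a filter.

*Maximality.* Let $m\in\mathrm{Trn}^\otimes$ enforce a satisfiable formula. By Theorem 4, that formula defines some $\mathrm{Safe}(L)$. Extend the translation by $\Phi(n_1\otimes n_2)=\Phi(n_1)\wedge\Phi(n_2)$, and let $\mathrm{hd}(n)$ be the set of heads of $\Phi(n)$, viewed as closed formulas. As before, $\Phi(n)$ is never refuted. For a closed $n$ that does not insert, we claim:

(a) $n$ edits $\alpha$ iff some member of $\mathrm{hd}(n)$ leads to $\mathsf{ff}$ on $\alpha$;

(b) if $n$ does not edit $\alpha$, then $\bigcup_{n\rightsquigarrow_\alpha n'}\mathrm{hd}(n')$ is the set of heads of the $\alpha$-successors of $\Phi(n)$.

We use induction on the number of operators under no prefix. Prefixes and $\mathsf{id}$ are immediate, and recursion follows by unfolding. A sum or product inserts, or edits $\alpha$, iff one of its operands does. This gives (a).

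For (b), a sum passes to the same terms as its summands, except possibly for $\mathsf{id}$, which has no heads. A product $n_1\otimes n_2$ passes to all $n_1'\otimes n_2'$ with $n_i\rightsquigarrow_\alpha n_i'$, and each operand has at least one such $n_i'$. In both cases the required union is the union of those for the operands.

By Corollary 7 and induction on $t\in L$, no run of $\Phi(m)$ on $t$ reaches a refuted position. The heads of the states reached on $t$ form the set $\bigcup_{m\rightsquigarrow_t n}\mathrm{hd}(n)$, and at least one such $n$ exists. If $t\alpha\notin L$, that $n$ edits $\alpha$, so $t\alpha$ violates $\Phi(m)$ by (a). Hence $L(\Phi(m))=L$. ◀

### A.3 Proving the Decision Results

Let Act be finite, so that symbolic modalities can be expanded into concrete ones. Let $\varphi$ be a formula with concrete modalities, and let $\ell$ bound both its size and $|\mathrm{Act}|$.

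We use the following standard facts [7, 13].

- Satisfaction is characterised by a parity game with positional winning strategies.
- Satisfiability is EXPTIME-complete.
- On trees of branching at most $\ell+1$, the formula $\varphi$ translates in time $2^{\mathrm{poly}(\ell)}$ into a nondeterministic parity tree automaton with $\mathrm{poly}(\ell)$ priorities.
- Emptiness of such an automaton, of size $s$ and with $j$ priorities, is decidable in time $s^{O(j)}$.

These facts apply here because saturation lets us restrict attention to $\tau$-free systems.

The *type* of a $\tau$-free tree is the set of formulas in the Fischer–Ladner closure of $\varphi$ that it satisfies. There are at most $2^\ell$ types. The type of a tree is determined by the labels and types of its immediate subtrees, and is computable from them in exponential time. Indeed, one may stop the parity game as soon as it crosses a modality, and read the winner off the type of the subtree.

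**Lemma 25.** *If $[\![\varphi]\!]=\mathrm{Safe}(L)$, then $L$ has at most $2^\ell$ non-empty residuals.*

*Proof.* The tree with nodes $L$ and edges $t\xrightarrow{\alpha}t\alpha$ satisfies $\varphi$. Suppose that its subtrees at $s$ and $t$ have the same type. Replacing the first by a copy of the second preserves the types of all ancestors of $s$. The new tree thus satisfies $\varphi$, so $t^{-1}L\subseteq s^{-1}L$. By symmetry the two residuals are equal. ◀

**Proof of Theorem 22(1).** Accept if $\varphi$ is unsatisfiable. Otherwise put $L=\{t\mid t.\mathsf{nil}\in[\![\varphi]\!]\}$. By Corollary 8 and Theorems 12 and 17, $\varphi$ is enforceable iff $L$ is a safety language and $[\![\varphi]\!]=\mathrm{Safe}(L)$.

Let $\Theta$ be the set of types of the systems $t.\mathsf{nil}$. Let $f_\alpha:\Theta\to\Theta$ send the type of $t.\mathsf{nil}$ to that of $\alpha t.\mathsf{nil}$. All of these are computable in exponential time. Define
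$$R_\varepsilon=\{\vartheta\in\Theta\mid\varphi\in\vartheta\},\qquad R_{s\alpha}=f_\alpha^{-1}(R_s).$$
Then $st\in L$ iff the type of $t.\mathsf{nil}$ lies in $R_s$. The sets $R_s$ thus correspond bijectively to the residuals of $L$.

Generate these sets one at a time. If more than $2^\ell+1$ appear, reject, as Lemma 25 permits. Otherwise they form a deterministic automaton for $L$ of exponential size. Use it to check that $L$ is a safety language.

It remains to look for a $\tau$-free tree in $[\![\varphi]\!]\setminus\mathrm{Safe}(L)$ or in $[\![\neg\varphi]\!]\cap\mathrm{Safe}(L)$. Any such tree can be pruned to branching at most $\ell+1$. Keep the successors chosen by a positional winning strategy and, in the first case, one path that leaves $L$. Each search is then an emptiness test for the product of a parity tree automaton with an automaton checking that some path, or no path, leaves $L$. Both tests take time $2^{\mathrm{poly}(\ell)}$.

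For hardness, note that $\mathsf{nil}$ belongs to every $\mathrm{Safe}(L)$ but violates $\langle\alpha\rangle\psi$. Hence $\langle\alpha\rangle\psi$ is enforceable iff $\psi$ is unsatisfiable. ◀

**Proof of Theorem 22(2).** We reduce from an undecidable tiling problem (see [10]). An instance is a finite set $T$ of tiles with horizontal and vertical compatibility relations and two designated tiles. It asks whether some finite rectangle has a compatible tiling with those tiles in its top-left and bottom-right corners.

Treat tiles as ports, and call an action $a!d$ with $a\in T$ a *cell*. Fix two further actions $\diamond$ and $\#$. A $\#$-free word is *faulty* if one of the following holds.

1. It is not of the form $r_1\diamond\cdots r_j\diamond$, where $j\geq1$, the $r_i$ are non-empty horizontally compatible rows of cells, and the first and last cells carry the designated tiles.
2. The first cells of two consecutive rows have different payloads.
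3. Two cells in consecutive rows have equal payloads but vertically incompatible tiles.
4. Two cells in consecutive rows have equal payloads, but the actions following them are neither both $\diamond$ nor two cells with equal payloads.

If a word is not faulty, then items 2 and 4 force consecutive rows to carry the same sequence of payloads, by induction on the column. The word then describes a tiling. Conversely, a tiling gives a non-faulty word if each column receives its own payload.

Partition the actions other than $\#$ into finitely many classes: the cells of each tile, the action $\diamond$, and the rest. The faulty words form a finite union of patterns $R_0x_1R_1\cdots x_jR_j$ with $j\le4$. Here the $R_i$ are regular expressions over the classes, and the actions $x_i$ are subject to a Boolean combination of equalities.

Regular expressions can be used in sHML necessities, through
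$$[R+R']\psi=[R]\psi\wedge[R']\psi,\qquad[RR']\psi=[R][R']\psi,\qquad[R^*]\psi=\max X.(\psi\wedge[R]X).$$
For each pattern, form $[R_0][x_1,c_1][R_1]\cdots[x_j,c_j][R_j][\#]\mathsf{ff}$ with the corresponding conditions $c_i$. Let $\psi_T$ be the conjunction of these formulas. It is violated exactly by the words that begin with $w\#$ for some faulty $w$. Put
$$\varphi_T=\psi_T\wedge\max X.\bigl([x,x\neq\#]X\wedge[\#]\varphi_{\mathsf{rep}}\bigr).$$

If there is no tiling, every $\#$-free word is faulty. Then $\varphi_T$ is equivalent to $\max X.([x,x\neq\#]X\wedge[\#]\mathsf{ff})$, which is in dHML and hence enforceable.

If there is a tiling, choose a non-faulty $w$. Then $(w\#)^{-1}L(\varphi_T)=L(\varphi_{\mathsf{rep}})$. By Proposition 20 and Theorem 12, $\varphi_T$ is not enforceable. ◀
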